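\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\ou}{\omega_1}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A $c_0$-saturated space coded by triples]
{A $c_0$-saturated Banach space coded by triples of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lopez-Abad and
Todorcevic: there is a $c_0$-saturated, arbitrarily $\omega_1$-distortable
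Banach space $\mathfrak X$ with a Schauder basis of length $\omega_1$, none of
whose subspaces splits into two non-separable summands. Each operator from a
subspace of our space into $\mathfrak X$ differs from a multiple of the
inclusion by an operator that has separable range, and is therefore
$\omega_1$-singular. The special functionals are coded by a coloring of triples
of countable ordinals. This replaces the machinery of hereditarily
indecomposable spaces by one elementary inequality.
\end{abstract}

\maketitle

\section{Introduction}

Conditional structure in a Banach space is usually produced by a coding, which
makes a norming functional remember its own initial part. The idea is due to
Maurey and Rosenthal \cite{MR}. Gowers and Maurey \cite{GM} combined it with the
recursive norms of Tsirelson \cite{Ts} and Schlumprecht \cite{Sch} to obtain a
space without unconditional basic sequences. Non-separable spaces have a second
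source of rigidity, the colorings of $\ou$ discovered by Todorcevic \cite{T87}.
Using a strong coloring, Shelah and Stepr\=ans \cite{SS} built a non-separable
space on which every operator is a scalar plus an operator with separable range,
and Wark \cite{W} built a reflexive one. Argyros, Lopez-Abad and Todorcevic
\cite{ALT} joined the two methods by carrying the Gowers--Maurey coding to
$\ou$. Lopez-Abad and Todorcevic \cite{LT} then showed that the non-separable
subspaces of a space can all be rigid while the separable ones all contain $c_0$.
Our purpose is to give a simpler proof of their theorem.

We first recall the terminology. Spaces are real, subspaces are closed and
operators are bounded. A space is \emph{$c_0$-saturated} if $c_0$ embeds in each
of its infinite dimensional subspaces. An operator is \emph{$\ou$-singular} if
none of its restrictions to non-separable subspaces is an isomorphic embedding.
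For an equivalent norm $|\cdot|$ on $(X,\nrm{\cdot})$ and a subspace $Y$, put
\[
 D(Y,|\cdot|)=\sup\{|x|/|y| : x,y\in Y,\ \nrm{x}=\nrm{y}=1\}.
\]
Then $X$ is \emph{distortable} if, for some $|\cdot|$, the infimum of
$D(Y,|\cdot|)$ over infinite dimensional $Y$ exceeds $1$. It is
\emph{arbitrarily $\ou$-distortable} if the infimum over non-separable $Y$ can be
made arbitrarily large by the choice of $|\cdot|$.

\begin{maintheorem}
There is a Banach space $\X$ with a bimonotone Schauder basis
$(e_\alpha)_{\alpha<\ou}$ and the following properties.
\begin{enumerate}
\item $\X$ is $c_0$-saturated, and so is not distortable.
\item $\X$ is arbitrarily $\ou$-distortable.
\item Each operator from a subspace $X$ of $\X$ into $\X$ has the form
$\lambda i_X+S$, where $i_X$ is the inclusion, $\lambda\in\R$, and $S$ has
separable range. In particular $S$ is $\ou$-singular.
\item No subspace of $\X$ is the direct sum of two non-separable subspaces. In
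particular every unconditional basic sequence in $\X$ is countable.
\end{enumerate}
\end{maintheorem}

This is the result of \cite{LT}, except that $S$ is shown there to be
$\ou$-singular, and to have separable range when $X=\X$. The proof in \cite{LT},
the only one known to us, passes through $\ell_1$-averages, rapidly increasing
sequences and deciding pairs. It imports from \cite{ALT} a coding based on a
subadditive $\varrho$-function, together with the estimates for exact pairs and
dependent sequences.

We construct a different space, for which none of these tools is needed. In the
Gowers--Maurey scheme the code is stored in the weights of the terms of a special
sequence, and most of the work goes into building vectors that detect those
weights. Here the code is stored in the \emph{positions} of the terms. Any three
ordinals $\alpha<\beta<\gamma$ taken from three different terms determine both
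the weight of the special functional and its restriction to $[\alpha,\beta]$.
Every uncountable block sequence has arbitrarily long finite subsequences in such
a position (Proposition~\ref{coding}). If a special functional shares no such
triple with a sum of blocks, then it acts on that sum through at most two blocks
or terms (Lemma~\ref{ends}). These two facts give all the estimates.

Several ingredients are borrowed. The separation condition in
Definition~\ref{special}(i), and its use to produce copies of $c_0$, come from
\cite{LT}. Distortion by the functionals of one weight goes back to \cite{Sch},
and the study of an operator through the distance from $Tx$ to $\R x$ goes back
to \cite{GM}. The operation $[\alpha\beta\gamma]$ below is a variant of
Todorcevic's square-bracket operation \cite{T87}. For related colorings of
triples see \cite{T94}, and \cite[Section~4]{TZ}, where a formula of the same
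shape occurs. Lemma~\ref{commute} is the usual closing-off construction of
projections, in the tradition of \cite{AL}. No result of these papers is assumed.
Apart from textbook facts we quote only James's theorem on $c_0$, which is used in
Corollary~\ref{james} alone.

\section{Definition of the space $\X$}

Let $\Q$ be the set of rational-valued elements of $c_{00}(\ou)$. Elements of
$c_{00}(\ou)$ act on each other by $f(x)=\sum_\alpha f(\alpha)x(\alpha)$. For an
interval $I\subseteq\ou$, possibly empty, $P_I$ denotes multiplication by the
indicator of $I$, and $P_\gamma=P_{[0,\gamma)}$. Finite sets $s_i\subseteq\ou$
form a \emph{block sequence} if each point of $s_i$ is below each point of $s_j$
whenever $i<j$. Finitely supported vectors form a block sequence if their
supports do. Empty sets and zero vectors are allowed.

The definition of the norm refers to certain finite block sequences in $\Q$,
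called \emph{$m$-special}. They are described in Definition~\ref{special},
independently of the norm. Until then we use only that one-term sequences are
$m$-special, and that $(P_If_i)_i$ is $m$-special whenever $(f_i)_i$ is.

\begin{definition}\label{K}
Let $K$ be the smallest subset of $\Q$ such that:
\begin{enumerate}
\item[(i)] $K$ contains the unit vectors $e_\alpha^*$, $\alpha<\ou$;
\item[(ii)] $\sum_{i<n}r_if_i\in K$ whenever $f_i\in K$ and the $r_i$ are
rationals with $\sum_{i<n}|r_i|\le1$;
\item[(iii)] $\frac1m\sum_{i<n}f_i\in K$ whenever $m\ge4$ is an integer and
$(f_i)_{i<n}$ is an $m$-special sequence of elements of $K$.
\end{enumerate}
Write $K_m$ for the set of functionals obtained in (iii) with the \emph{weight}
$m$, and put
\[
 \nrm{x}=\sup_{f\in K}|f(x)|,\qquad \nrm{x}_m=\sup_{f\in K_m}|f(x)|.
\]
The space $\X$ is the completion of $c_{00}(\ou)$ under $\nrm{\cdot}$.
\end{definition}

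\begin{remark}\label{basic}
(a) By minimality, the elements of $K$ have all their coordinates in $[-1,1]$,
and $K$ is closed under every $P_I$. Hence
$\nrm{x}_\infty\le\nrm{x}\le\nrm{x}_{\ell_1}$ and $\nrm{P_I}\le1$. So the unit
vectors $(e_\alpha)_{\alpha<\ou}$ form a normalized bimonotone Schauder basis of
$\X$. We write $\X_{<\gamma}$ for the range of $P_\gamma$ and $\X_{\ge\gamma}$
for its kernel. For countable $\gamma$ the space $\X_{<\gamma}$ is separable.

(b) Minimality also gives
\begin{equation}\label{implicit}
 \nrm{x}=\max\Big\{\nrm{x}_\infty,\ \sup_{m\ge4}\nrm{x}_m\Big\}.
\end{equation}
One-term sequences show that $\nrm{x}_m\ge\nrm{x}/m$, so each $\nrm{\cdot}_m$ is
an equivalent norm on $\X$.

(c) The weak$^*$ closure of $K$ is absolutely convex and $1$-norming. By the
Hahn--Banach theorem it is the whole unit ball of $\X^*$.
\end{remark}

We turn to the coding. From set theory we need two facts
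\cite[Chapter~II, \S6]{Ku}. The first is that $\ou$ can be partitioned into
infinitely many stationary sets. The second is the pressing down lemma: a
function with $\eta(\delta)<\delta$ on a stationary set is constant on a
stationary subset. Fix the following objects.
\begin{enumerate}
\item[(A)] For each $\gamma<\ou$, any injection
$\varrho(\cdot,\gamma):[0,\gamma]\to\omega$ with $\varrho(\gamma,\gamma)=0$.
\item[(B)] A partition $(S_c)_{c<\omega}$ of $\ou$ into stationary sets.
\item[(C)] Functions $h_c:\ou\to\omega\times\Q$, $c<\omega$, such that for every
$(m,f)\in\omega\times\Q$ and every finite $F\subseteq\ou$ there is $c$ with
\[
 h_c(\beta)=(m,P_{[0,\beta]}f)\quad\text{for all }\beta\in F.
\]
\end{enumerate}
The functions in (C) come from the classical proof that $\omega^{\ou}$ is
separable. Choose distinct reals $r_\beta$, $\beta<\ou$. For each $\beta$, list as
$(q_{\beta,l})_{l<\omega}$ the countably many pairs $(m,u)\in\omega\times\Q$ with
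$\supp u\subseteq[0,\beta]$. List as $(\theta_c)_{c<\omega}$ the step functions
$\R\to\omega$ with finitely many jumps, all at rational points. These take
arbitrary prescribed values on any finite set of reals, so
$h_c(\beta)=q_{\beta,\theta_c(r_\beta)}$ satisfies (C).

For $\alpha<\beta<\gamma<\ou$ put
\[
 [\alpha\beta\gamma]=\min\{\xi\in(\beta,\gamma] :
 \varrho(\xi,\gamma)\le\varrho(\alpha,\gamma)\}.
\]
The set on the right contains $\gamma$. If $[\alpha\beta\gamma]\in S_c$ and
$h_c(\beta)=(m,u)$, define
\[
 \sigma(\alpha,\beta,\gamma)=(m,P_{[\alpha,\beta]}u).
\]

\begin{definition}\label{special}
A block sequence $(s_i)_{i<n}$ of finite sets \emph{codes} the pair
$(m,f)\in\omega\times\Q$ if
\begin{enumerate}
\item[(i)] $\varrho(\alpha,\beta)\ge|\supp f|$ whenever $\alpha<\beta$ come from
two different sets $s_i$;
\item[(ii)] $\sigma(\alpha,\beta,\gamma)=(m,P_{[\alpha,\beta]}f)$ whenever
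$\alpha<\beta<\gamma$ come from three different sets $s_i$.
\end{enumerate}
A block sequence $(f_i)_{i<n}$ in $\Q$ is \emph{$m$-special} if
$(\supp f_i)_{i<n}$ codes $(m,\sum_{i<n}f_i)$.
\end{definition}

Both conditions are vacuous for $n=1$, and both persist when the sets $s_i$ are
shrunk. Also $P_{[\alpha,\beta]}P_If=P_{[\alpha,\beta]}f$ for
$\alpha,\beta\in I$. This gives the two properties of special sequences used
above. The next result is the only combinatorial argument of the paper.

\begin{proposition}\label{coding}
For each $\delta<\ou$ let $s_\delta\subseteq[\delta,\ou)$ be finite, and let
$f_\delta\in\Q$ be supported in $s_\delta$. Then for all $m,n$ there are
$\delta_0<\dots<\delta_{n-1}$ such that $(s_{\delta_i})_{i<n}$ is a block
sequence which codes $(m,\sum_{i<n}f_{\delta_i})$.
\end{proposition}

\begin{proof}
Passing to an uncountable set of indices and enumerating it increasingly
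preserves the hypothesis. So we may assume that all $s_\delta$ have the same size
$p$. We choose the $\delta_k$ recursively, together with stationary sets
$S_c=S_c^{-1}\supseteq S_c^0\supseteq S_c^1\supseteq\cdots$ for \emph{every}
$c<\omega$.

At step $k$ let $F_k=\bigcup_{i<k}s_{\delta_i}$. For each $\delta>0$ lying above
$F_k$ and above the earlier $\delta_i$, the set
\[
 B_k(\delta)=\{\xi<\delta : \varrho(\xi,\gamma)\le np+\varrho(\zeta,\gamma)
 \text{ for some }\gamma\in s_\delta,\ \zeta\in F_k\cup\{\delta\}\}
\]
is finite by (A). For each $c$, press down to get a stationary set
$S_c^k\subseteq S_c^{k-1}$ of such $\delta$ on which
$\max(B_k(\delta)\cup\{0\})$ has a constant value $\eta_c^k$. By (C), choose $c_k$
with
\begin{equation}\label{past}
 h_{c_k}(\beta)=\Big(m,P_{[0,\beta]}\sum_{i<k}f_{\delta_i}\Big)
 \quad\text{for all }\beta\in F_k.
\end{equation}
Then choose $\delta_k\in S^k_{c_k}$ above the countable ordinal
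$\sup_c\eta_c^k$.

The sets $s_{\delta_k}$ form a block sequence, since
$s_{\delta_j}\subseteq[\delta_j,\delta_k)$ for $j<k$. Put
$f=\sum_{i<n}f_{\delta_i}$. If $j<k$, then $\delta_k\in S^j_{c_k}$, so
$B_j(\delta_k)$ lies below $\delta_j$. That is,
\begin{equation}\label{large}
 \varrho(\xi,\gamma)>np+\varrho(\zeta,\gamma)\quad\text{for }
 \xi\in[\delta_j,\delta_k),\ \gamma\in s_{\delta_k},\
 \zeta\in F_j\cup\{\delta_k\}.
\end{equation}
Let $i<k$, $\alpha\in s_{\delta_i}$ and $\gamma\in s_{\delta_k}$. Apply
\eqref{large} with $j=i$, $\xi=\alpha$ and $\zeta=\delta_k$. It gives
$\varrho(\alpha,\gamma)>np\ge|\supp f|$, which is condition (i). It also gives
$\varrho(\alpha,\gamma)>\varrho(\delta_k,\gamma)$.

Suppose in addition that $\beta\in s_{\delta_j}$ with $i<j<k$. Applying
\eqref{large} with $\zeta=\alpha$ gives
$\varrho(\xi,\gamma)>\varrho(\alpha,\gamma)$ for all $\xi\in(\beta,\delta_k)$.
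Hence $[\alpha\beta\gamma]=\delta_k\in S_{c_k}$. The terms $f_{\delta_l}$ with
$l\ge k$ are supported above $\beta$, so \eqref{past} reads
$h_{c_k}(\beta)=(m,P_{[0,\beta]}f)$. This gives condition (ii).
\end{proof}

\subsection{Sums of blocks and commuting projections}

All upper estimates will come from discarding the two ends of the common support
of a vector and a functional.

\begin{definition}
Let $x=\sum_ix_i$ be the sum of a finite block sequence. Let
$g=\frac1k\sum_lg_l\in K_k$, where $(g_l)_l$ is a $k$-special sequence in $K$. Put
$A=\supp x\cap\supp g$. Two points of $A$ are \emph{apart} if no set $\supp x_i$
and no set $\supp g_l$ contains both. The \emph{core} of $x$ and $g$, with these
decompositions, is the smallest interval containing all points of $A$ that are
apart from both $\min A$ and $\max A$. It is empty if there are no such points.
\end{definition}

\begin{lemma}\label{ends}
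In this situation, if $\nrm{x_i}\le1$ for all $i$ and $I$ is the core, then
\[
 |g(x)|\le2+\frac2k\nrm{x}+|g(P_Ix)|.
\]
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Suppose that $\alpha\le\beta$ in $A$ are not apart,
and let $J=[\alpha,\beta]$. Then either $P_Jx=P_Jx_i$ for some $i$, or
$P_Jg=\frac1kP_Jg_l$ for some $l$. In both cases no two points of $A\cap J$ are
apart, and
\[
 |g(P_Jx)|\le1+\nrm{x}/k.
\]
It follows that the points not apart from $\min A$ form an initial segment $A_0$
of $A$, and that the remaining points not apart from $\max A$ form a final segment
$A_1$. Each of $A_0$ and $A_1$ is empty or equals $A\cap J$ for an interval $J$ as
above. Finally $A\setminus(A_0\cup A_1)=A\cap I$.
\end{proof}

The next proposition is the form in which the coding will be used. It applies to
arbitrary vectors and functionals, so the arguments about distortion and operators
will involve no approximations.

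\begin{proposition}\label{main}
Let $m\ge4$ and $n\ge1$. For each $\delta<\ou$ let
$x_\delta,z_\delta\in\X_{\ge\delta}$ and $\phi_\delta\in\X^*$, with
$\nrm{x_\delta}\le1$ and $\nrm{\phi_\delta}\le1$. Then there is $E\subseteq\ou$ of
size $n$ such that $x=\sum_{\delta\in E}x_\delta$ and
$z=\sum_{\delta\in E}z_\delta$ satisfy
\begin{enumerate}
\item[(a)] $\nrm{z}_m\ge\frac1m\sum_{\delta\in E}\phi_\delta(z_\delta)-1$;
\item[(b)] $\nrm{x}\le6+\frac2m\sum_{\delta\in E}|\phi_\delta(x_\delta)|$;
\item[(c)] $\nrm{x}_k\le3+\frac2k\nrm{x}$ for all $k\ge4$ with $k\ne m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $\phi_\delta\in K$ and that $x_\delta$, $z_\delta$,
$\phi_\delta$ are supported in a finite set $s_\delta\subseteq[\delta,\ou)$. In
this case we prove the inequalities with the additive constants $0,5,2$ in place
of $1,6,3$. By Proposition~\ref{coding} there is $E$ of size $n$ such that
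$(s_\delta)_{\delta\in E}$ is a block sequence coding $(m,\phi)$, where
$\phi=\sum_{\delta\in E}\phi_\delta$. Then $\phi/m\in K_m$ and
$\phi(z)=\sum_{\delta\in E}\phi_\delta(z_\delta)$, which gives (a).

Put $a=\sum_{\delta\in E}|\phi_\delta(x_\delta)|$. Let $k\ge4$ and
$g=\frac1k\sum_lg_l\in K_k$, and suppose that the core $I$ of $x$ and $g$ is not
empty. The points $\alpha=\min A$, $\beta=\max I$ and $\gamma=\max A$ lie in three
different sets $\supp g_l$, and also in three different sets $s_\delta$,
$\delta\in E$. Therefore
\[
 (k,\,kP_{[\alpha,\beta]}g)=\sigma(\alpha,\beta,\gamma)
 =(m,\,P_{[\alpha,\beta]}\phi).
\]
So $k=m$ and $P_Ig=\frac1mP_I\phi$. The interval $I$ splits at most two of the
sets $s_\delta$, $\delta\in E$, and hence $|g(P_Ix)|\le(a+2)/m$.

Thus the core is empty whenever $k\ne m$, and Lemma~\ref{ends} gives (c). Since
all weights are at least $4$, the same lemma and \eqref{implicit} give
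\[
 \nrm{x}\le2+\tfrac12\nrm{x}+(a+2)/m.
\]
So $\nrm{x}\le5+2a/m$, which is (b).

In the general case let $\varepsilon=1/(2n)$. Choose finitely supported
$x'_\delta,z'_\delta\in\X_{\ge\delta}$ within $\varepsilon$ of
$x_\delta,z_\delta$, with $\nrm{x_\delta'}\le1$. By Remark~\ref{basic}(c), choose
$\phi'_\delta\in K$ whose values at $x'_\delta$ and $z'_\delta$ are within
$\varepsilon$ of those of $\phi_\delta$, and restrict it to $[\delta,\ou)$. Apply
the first case to these data. On returning to the original data, each side of each
inequality changes by at most $n\varepsilon=1/2$.
\end{proof}

As a first application, we find vectors of a given non-separable subspace in every
tail $\X_{\ge\delta}$.

\begin{lemma}\label{commute}
Let $X$ be a subspace of $\X$ and $T:X\to\X$ an operator. There are arbitrarily
large $\gamma<\ou$ such that $P_\gamma x\in X$ and $TP_\gamma x=P_\gamma Tx$ for
all $x\in X$. Consequently, if $X$ is non-separable, then so is
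$X\cap\X_{\ge\delta}$ for every $\delta<\ou$.
\end{lemma}

\begin{proof}
We first show that every $\psi\in\X^*$ vanishes on some $\X_{\ge\delta}$. The norm
of $\psi$ on $\X_{\ge\delta}$ is a non-increasing real function of $\delta<\ou$, so
it is eventually constant. If the constant is positive, there are $\varepsilon>0$
and unit vectors $x_\delta\in\X_{\ge\delta}$ with $\psi(x_\delta)>\varepsilon$.
Proposition~\ref{main}(b), with $\phi_\delta=0$ and $z_\delta=0$, then gives
$n\varepsilon\le6\nrm{\psi}$ for all $n$, which is absurd.

Let $G\subseteq\X\oplus_\infty\X$ be the graph of $T$, and let $P_\gamma$ act on
both coordinates. For each $u\in\Q\times\Q$ choose a functional $\psi_u$ of norm at
most $1$ that vanishes on $G$ and has $\psi_u(u)=d(u,G)$. By the first paragraph,
$\psi_u=\psi_u\circ P_\gamma$ for all large $\gamma<\ou$. Only countably many $u$
are supported below a given countable ordinal. Closing off in $\omega$ steps, we
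find arbitrarily large $\gamma<\ou$ such that $\psi_u=\psi_u\circ P_\gamma$ for
every $u$ supported below $\gamma$. For such $\gamma$ and $u$, and for $w\in G$, we
have $\psi_u(P_\gamma w)=\psi_u(w)=0$. Hence
\[
 d(u,G)=\psi_u(u-P_\gamma w)\le\nrm{u-P_\gamma w}.
\]
Letting $u$ tend to $P_\gamma w$ gives $P_\gamma w\in G$, which is the first
assertion.

For the second, take $T=0$ and such a $\gamma\ge\delta$. Then
$X=P_\gamma X\oplus(X\cap\X_{\ge\gamma})$, and the first summand is separable.
\end{proof}

\section{Main properties of the space $\X$}

\subsection{$c_0$-saturation}

Only condition (i) of Definition~\ref{special} matters here. As in \cite{LT}, it
forces a sufficiently flat block sequence to span $c_0$.

\begin{lemma}\label{flat}
Let $(x_i)_{i<\omega}$ be a normalized block sequence such that
\begin{equation}\label{small}
 \varrho(\alpha,\beta)\nrm{x_i}_\infty\le2^{-i}
 \quad\text{for all $i$ and all $\alpha<\beta$ in }\bigcup_{j<i}\supp x_j.
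\end{equation}
Then $\max_i|a_i|\le\nrm{\sum_ia_ix_i}\le8\max_i|a_i|$ for every finitely
supported sequence of scalars $(a_i)$.
\end{lemma}

\begin{proof}
The lower bound follows from $\nrm{P_I}\le1$. Let $x=\sum_ia_ix_i$ with all
$|a_i|\le1$, and let $g\in K_k$, $k\ge4$. Suppose that the core $I$ of $x$ and $g$
is not empty. Put $\alpha=\min A$ and $\beta=\min I$, and let $\beta\in\supp x_j$.
Since $\alpha$ and $\beta$ are apart, $|\supp g|\le\varrho(\alpha,\beta)$. The
coordinates of $g$ lie in $[-1,1]$, so
\[
 |g(P_Ix)|\le1+\sum_{i>j}\varrho(\alpha,\beta)\nrm{x_i}_\infty\le2.
\]
This bound also holds when $I$ is empty. Lemma~\ref{ends} and \eqref{implicit} now
give $\nrm{x}\le4+\nrm{x}/2$.
\end{proof}

\begin{theorem}\label{saturated}
Every infinite dimensional subspace of $\X$ contains a copy of $c_0$.
\end{theorem}

\begin{proof}
We use that $c_0$, and hence $c_0(\ou)$, is $c_0$-saturated, and that a sum of two
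strictly singular operators is strictly singular
\cite[Sections~2.a and~2.c]{LTz}.

Suppose the theorem fails. Let $\gamma\le\ou$ be least such that $\X_{<\gamma}$ has
an infinite dimensional subspace $Y$ containing no copy of $c_0$. Then $\gamma$ is
a limit ordinal, because $\X_{<\beta}$ has codimension one in $\X_{<\beta+1}$. Let
$\beta<\gamma$. Both $P_\beta:Y\to\X_{<\beta}$ and the coordinate map
$Y\to c_0(\ou)$ take values in $c_0$-saturated spaces, so both are strictly
singular. So is the resulting operator into $\X_{<\beta}\oplus c_0(\ou)$. Hence $Y$
has unit vectors $y$ with $\nrm{P_\beta y}+\nrm{y}_\infty$ arbitrarily small.
Approximating $y-P_\beta y$, we obtain unit vectors $x$, finitely supported in
$[\beta,\gamma)$, with $d(x,Y)+\nrm{x}_\infty$ arbitrarily small.

We can therefore choose recursively a normalized block sequence $(x_i)$ satisfying
\eqref{small}, and vectors $y_i\in Y$ with $\sum_i\nrm{x_i-y_i}\le1/2$. By
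Lemma~\ref{flat},
\[
 \tfrac12\max_i|a_i|\le\Big\|\sum_ia_iy_i\Big\|\le9\max_i|a_i|.
\]
So $Y$ contains $c_0$, a contradiction.
\end{proof}

\subsection{Distortion}

James \cite{J} proved that a sequence equivalent to the unit vector basis of $c_0$
has, for each $\varepsilon>0$, a block sequence $(1+\varepsilon)$-equivalent to that
basis. Given an equivalent norm on $\X$, start from a copy of $c_0$ and apply this
to the two norms in turn. Then pass to a subsequence along which both norms of the
terms are almost constant. On its span the two norms are almost proportional, which
gives the following.

\begin{corollary}\label{james}
No equivalent norm distorts $\X$.\qed
\end{corollary}

On non-separable subspaces the norms $\nrm{\cdot}_m$ behave very differently.

\begin{theorem}\label{distortion}
For every $m\ge4$ and every non-separable subspace $X$ of $\X$ one has
$D(X,\nrm{\cdot}_m)\ge m/9$. Hence $\X$ is arbitrarily $\ou$-distortable.
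\end{theorem}

\begin{proof}
By Lemma~\ref{commute} there are unit vectors
$x_\delta=z_\delta\in X\cap\X_{\ge\delta}$. Choose norm-one functionals
$\phi_\delta$ with $\phi_\delta(x_\delta)=1$. Apply Proposition~\ref{main} once
with the weight $m$ and once with the weight $m+1$. This gives $x,y\in X$ with
\begin{align*}
 \nrm{x}_m&\ge\frac nm-1, & \nrm{x}&\le6+\frac{2n}m,\\
 \nrm{y}&\ge\frac n{m+1}-1, & \nrm{y}_m&\le3+\frac2m\nrm{y}.
\end{align*}
For large $n$ we get $\nrm{x}_m/\nrm{x}\ge1/3$ and $\nrm{y}_m/\nrm{y}\le3/m$.
\end{proof}

\subsection{Operators}

It remains to prove parts (3) and (4) of the Theorem. We show that an operator is
exactly scalar on a tail of its domain.

\begin{theorem}\label{operators}
Let $X$ be a subspace of $\X$ and $T:X\to\X$ an operator. There are $\lambda\in\R$
and $\gamma<\ou$ such that $T-\lambda i_X$ vanishes on $X\cap\X_{\ge\gamma}$ and
takes its values in the separable space $\X_{<\gamma}$.
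\end{theorem}

\begin{proof}
For $\delta<\ou$ put
\[
 \varepsilon_\delta=\sup\{d(Tx,\R x) : x\in X,\ \nrm{x}\le1,\
 P_\delta x=P_\delta Tx=0\}.
\]
This is non-increasing in $\delta$, hence eventually constant. Suppose that the
constant exceeds some $\varepsilon>0$. For each $\delta$ choose $x_\delta$ as in the
definition of $\varepsilon_\delta$ with $d(Tx_\delta,\R x_\delta)>\varepsilon$. By
the Hahn--Banach theorem there is a norm-one functional $\phi_\delta$ with
$\phi_\delta(x_\delta)=0$ and $\phi_\delta(Tx_\delta)>\varepsilon$. Apply
Proposition~\ref{main} with $z_\delta=Tx_\delta$ and $m=4$. For every $n$ it gives
$x\in X$ with
\[
 n\varepsilon/4-1\le\nrm{Tx}\le\nrm{T}\nrm{x}\le6\nrm{T},
\]
which is impossible.

So we can fix $\gamma$ as in Lemma~\ref{commute} with $\varepsilon_\gamma=0$. For
$x\in X\cap\X_{\ge\gamma}$ we have $P_\gamma Tx=TP_\gamma x=0$, and therefore
$Tx\in\R x$. A linear map that sends every vector to a multiple of itself is scalar.
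So for some $\lambda$ the operator $S=T-\lambda i_X$ vanishes on
$X\cap\X_{\ge\gamma}$. For every $x\in X$ this subspace contains $x-P_\gamma x$, and
hence $Sx=SP_\gamma x=P_\gamma Sx$.
\end{proof}

\begin{corollary}
If a subspace $X$ of $\X$ is the direct sum of subspaces $X_0$ and $X_1$, then one
of them is separable. Every unconditional basic sequence in $\X$ is countable.
\end{corollary}

\begin{proof}
Write the projection of $X$ onto $X_0$ along $X_1$ as $\lambda i_X+S$, where $S$ has
separable range. Then $S$ is multiplication by $1-\lambda$ on $X_0$ and by
$-\lambda$ on $X_1$. So its range contains $X_0$ or $X_1$. An uncountable
unconditional basic sequence, split into two uncountable parts, would give a direct
sum of two non-separable subspaces.
\end{proof}

This completes the proof of the Theorem. The further properties of operators
established in \cite{LT} also hold for our space.

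\begin{corollary}
Let $X$ be a non-separable subspace of $\X$. The scalar $\lambda=\lambda(T)$ of
Theorem~\ref{operators} is unique, and $T\mapsto\lambda(T)$ is a norm-one linear
functional on $\mathcal L(X,\X)$, multiplicative on $\mathcal L(X)$. Moreover
\[
 \lambda(T)=0\iff T\text{ has separable range}\iff T\text{ is $\ou$-singular}.
\]
In particular the $\ou$-singular operators form a closed ideal of codimension one in
$\mathcal L(X)$. If $X=\X$, then $Te_\alpha=\lambda(T)e_\alpha$ for all large
$\alpha$.
\end{corollary}

\begin{proof}
For all large $\gamma$, the operator $T$ is multiplication by $\lambda$ on
$X\cap\X_{\ge\gamma}$, and this subspace is non-separable by Lemma~\ref{commute}.
This gives uniqueness, linearity, multiplicativity, the bound
$|\lambda(T)|\le\nrm{T}$ and the last assertion. It also shows that $T$ is not
$\ou$-singular when $\lambda(T)\ne0$. When $\lambda(T)=0$, the range of $T$ is
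separable by Theorem~\ref{operators}, and so $T$ is $\ou$-singular.
\end{proof}

\end{document}
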